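# A diagonal for the $A_\infty$ operad from a difference of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the tensor product of two $A_\infty$-algebras, or equivalently a diagonal of the $A_\infty$ operad, over any commutative ring and with all signs. The operations are given by one quadratic recursion. The Stasheff identities follow from the fact that the difference of two differentials intertwines them up to sign. The proof uses no polytopes, no order on trees, no acyclicity theorem and no homotopy transfer. A supplement identifies the result with the Saneblidze–Umble diagonal and factors it through Loday's simplicial operad.

## 1. Introduction

Fix a commutative ring $k$. Let $\mathcal A$ be the nonsymmetric dg operad of $A_\infty$-algebras. It is freely generated by operations $\mu_n$ of degree $n-2$, for $n\ge2$, so it has a basis of planar trees. A *diagonal* is a morphism of dg operads $\Delta:\mathcal A\to\mathcal A\otimes\mathcal A$ with $\Delta(\mu_2)=\mu_2\otimes\mu_2$. The main theorem of Loday's paper [L] is the explicit construction of a diagonal. We prove it in the following form.

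**Theorem 1.** *For any $A_\infty$-algebras $A$ and $B$ over $k$, the recursion (R) below defines an $A_\infty$-structure on $A\otimes B$ extending the usual differential and product. It is induced by a diagonal $\Delta$ with integer coefficients. If $A$ is a dg associative algebra, then, with the Koszul sign,*
$$\mu_n(a_1\otimes b_1,\dots,a_n\otimes b_n)=\pm\, a_1\cdots a_n\otimes\mu_n(b_1,\dots,b_n)\qquad(n\ge2).$$

### Previous proofs

* **Lifting.** The shortest previous argument for existence chooses $\Delta(\mu_n)$ inductively as a chain bounding $\Delta(\partial\mu_n)$ [MSS, Prop. 3.136; LOT]. It rests on the theorem that $\mathcal A(n)$ has the homology of a point, that is, on the contractibility of the associahedra or the Koszulness of the associative operad. It gives a formula only after contractions have also been constructed.
* **Polytopes.** Saneblidze and Umble gave the first explicit diagonal [SU1]. Markl and Shnider [MS] obtained one from a cubical subdivision of the associahedra, and Loday [L] from a simplicial subdivision. Both constructions need an operadic map from the subdivision back to $\mathcal A$. Masuda, Thomas, Tonks and Vallette [MTTV] used fiber polytopes. The diagonals of [MS, MTTV] are given by the "magical formula" recalled in §4, which agrees with the formula of [SU1] by [SU2].
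* **Rectification.** Following Kontsevich and Soibelman [KS], Amorim [A] replaces $A$ and $B$ by dg algebras of module endomorphisms. He proves a Yoneda lemma with an explicit homotopy and applies the homotopy transfer theorem to the tensor product.

### What is new

The contribution is the recursion (R) and its direct verification. Sections 2 and 3 prove Theorem 1 from the definition of an $A_\infty$-algebra alone. The proof consists of three identities, read off from the definitions, and a short induction. Unlike the lifting argument, it needs no homology computation and makes no choices.

The idea of letting extra letters act from the right comes from the Yoneda construction in [KS, A], and I found (R) by unwinding a homotopy transfer of that kind. Neither tool enters the proof.

Section 4 is not needed for Theorem 1. It shows that (R) gives the known diagonal, and it recovers Loday's accompanying statement that $\mathcal A$ is a deformation retract of his simplicial operad.

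## 2. The recursion

Modules are graded, and the Koszul sign rule is in force. Let $s$ be the suspension, of degree $1$. We write elements of $TU=\bigoplus_{n\ge0}U^{\otimes n}$ as words. A map $m:TU\to U$ of degree $-1$ that vanishes on the empty word defines an operator
$$d_m=\sum 1^{\otimes i}\otimes m\otimes1^{\otimes j}\quad\text{on }TU.$$
An $A_\infty$-structure on $A$ is such a map, for $U=sA$, with $d_m^2=0$. Its operations are given by $s\mu_n=m\,s^{\otimes n}$.

Let $(A,m_A)$ and $(B,m_B)$ be $A_\infty$-algebras. Put
$$U=sA,\qquad V=sB,\qquad W=s(A\otimes B),\qquad C=TU\otimes TV .$$
Then $C$ is a complex with differential $d_C=d_{m_A}\otimes1+1\otimes d_{m_B}$. We multiply in $C$ by concatenation, letters of $U$ commuting with letters of $V$ up to the Koszul sign. Let
$$\theta=(s\otimes s)s^{-1}:W\to U\otimes V\subset C.$$
This isomorphism of degree $1$ splits a letter of $W$ into two letters.

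We work in $X=TW\otimes C$. Write its elements as $(x;c)$, and call $x$ the *head* and $c$ the *tail*. Let $X_n$ be the part with heads of length $n$.

**Shifting.** Define $\sigma:X_n\to X_{n-1}$ by moving the last letter of the head into the tail:
$$\sigma(xw;c)=(-1)^{|x|}\,(x;\theta(w)c).$$
This map is injective on $X_{\ge1}$. Set $\sigma=0$ on $X_0$.

**Acting at the semicolon.** For $f:X\to W$ vanishing on $X_0$, define $\hat f:X\to X$ by
$$\hat f(x;c)=\sum_{x=x'x'',\ c=c'c''}(-1)^{|f||x'|}\,\big(x'\,f(x'';c');\,c''\big).$$
For $c=uv$ with $u\in TU$ and $v\in TV$, the sum over $c=c'c''$ runs over all cuts $u=u'u''$, $v=v'v''$, with $c'=(-1)^{|u''||v'|}u'v'$ and $c''=u''v''$.

**The initial term.** Let $\mathrm{pr}:C\to U\otimes V$ be the projection. Define $e:X\to W$ to be zero on $X_n$ for $n\ne1$, and
$$e(w;c)=-\theta^{-1}\,\mathrm{pr}\;d_C\big(\theta(w)c\big).$$

**Definition.** Define $M:X\to W$, of degree $-1$, by
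$$\boxed{\,M=e+\alpha\,\hat\beta\,\sigma\,}\tag{R}$$
where $M=m+\beta+\alpha$ is the decomposition of $M$ according to the tail of its argument:

* $m$ is supported on the empty tail;
* $\beta$ is supported on nonempty tails consisting only of letters of $V$;
* $\alpha$ is supported on tails containing a letter of $U$.

Since $\sigma$ shortens the head and $\hat\beta$ does not lengthen it, (R) defines $M$ on $X_n$ by induction on $n$. We will show that $m:TW\to W$ is the required structure.

## 3. Proof of Theorem 1

For each $f\in\{e,\ m,\ m+\beta,\ M\}$, define an operator $D_f$ on $X$. It equals $d_C$ on $X_0$, and
$$D_f(xw;c)=\big((d_mx)w;c\big)+(-1)^{|xw|}(xw;d_Cc)+\hat f(xw;c).$$
These operators preserve $X_{\ge1}$ and each $X_{\le n}$. By definition,
$$D_M-D_{m+\beta}=\hat\alpha,\qquad D_{m+\beta}-D_m=\hat\beta.$$

### Three identities

**(a)** *$D_M$ preserves $TW$ and $TW\otimes TV$, and restricts to $d_m$ on $TW$. Moreover,*
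$$\begin{aligned}
D_m&=D_M\otimes1+1\otimes d_C&&\text{on }X=TW\otimes C,\\
D_{m+\beta}&=D_M\otimes1+1\otimes d_{m_A}&&\text{on }X\cong(TW\otimes TV)\otimes TU.
\end{aligned}$$

Indeed, $\hat\alpha$ vanishes on $TW\otimes TV$, and $\hat\beta$ vanishes on $TW$. Also $\hat m$ does not touch the tail, and $\hat\beta$ does not touch the letters of $U$ in it.

**(b)** *$\sigma D_e=-D_m\sigma$ on $X_{\ge1}$.*

Put $y=\theta(w)$. A term of $d_C(yc)$ either acts inside $c$ or acts on a block containing a letter of $y$. Thus
$$d_C(yc)=(-1)^{|y|}\,y\,d_Cc-\sum\theta\big(e(w;c')\big)\,c''.$$
Applying $\sigma$ to the three terms of $D_e(xw;c)$ therefore gives
$$-(-1)^{|x|}(d_mx;yc)-\big(x;d_C(yc)\big),$$
which is $-D_m\sigma(xw;c)$ by (a).

**(c)** *$D_M-D_e=\hat\alpha\hat\beta\sigma$.*

Put $g=\alpha\hat\beta$. By (R), the left side is $\widehat{g\sigma}$. The map $g$ vanishes unless the tail has letters of both $U$ and $V$. The cuts of $yc$ whose left part has letters of both kinds are exactly the cuts $(yc')c''$. Hence
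$$\widehat{g\sigma}(xw;c)=(-1)^{|x|}\sum\big(x'\,g(x'';yc');\,c''\big)=\hat g\,\sigma(xw;c).$$
Finally $\hat g=\hat\alpha\hat\beta$. This is because every block to which $\alpha$ is applied contains the last letter of the head, and that letter is the output of $\beta$.

### The induction

Any two operators satisfy
$$Q^2-P^2=Q(Q-P)+(Q-P)P.\tag{$*$}$$
We show that $D_M^2=0$ on $X_{\le n}$ for every $n$. For $n=0$ this says $d_C^2=0$.

Assume it for $n$. By (a), $D_m$ and $D_{m+\beta}$ also square to zero on $X_{\le n}$. So $(*)$ gives
$$D_M\,\hat\alpha=-\hat\alpha\,D_{m+\beta},\qquad D_{m+\beta}\,\hat\beta=-\hat\beta\,D_m\qquad\text{on }X_{\le n}.$$
On $X_{n+1}$, using $(*)$, (c), these two equations and (b), we get
$$D_M^2-D_e^2=D_M\,\hat\alpha\hat\beta\sigma+\hat\alpha\hat\beta\sigma\,D_e=\hat\alpha\hat\beta\,(D_m\sigma+\sigma D_e)=0 .$$
Also $\sigma D_e^2=D_m^2\sigma=0$ on $X_{n+1}$, and $\sigma$ is injective on $X_{\ge1}$. Hence $D_M^2=D_e^2=0$ on $X_{n+1}$, which completes the induction.

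Restricting to empty tails gives $d_m^2=0$. So **$A\otimes B$ is an $A_\infty$-algebra.**

### Reading off the statement

*Differential and product.* If $\theta(w_i)=u_iv_i$, then (R) gives
$$m(w_1)=e(w_1;1),\qquad m(w_1w_2)=(-1)^{|w_1|+|u_2||v_2|}\,e\big(e(w_1;v_2);u_2\big).$$
That is,
$$\theta m(w_1)=-d_C(u_1v_1),\qquad \theta m(w_1w_2)=(-1)^{(|v_1|-1)(|u_2|-1)}\,m_A(u_1u_2)\,m_B(v_1v_2).$$
After desuspension, these are the tensor product differential and the product
$$(a_1\otimes b_1)(a_2\otimes b_2)=(-1)^{|b_1||a_2|}a_1a_2\otimes b_1b_2.$$

*The diagonal.* For $n\ge2$, unfolding (R) uses $e$ only on nonempty tails, so it uses only operations of $A$ and $B$ of arity at least $2$. It never reorders the letters of $U$, nor those of $V$. It therefore writes the operation $\mu_n$ of $A\otimes B$ as a signed sum of pairs of planar trees, independent of $A$ and $B$. Call this sum $\Delta(\mu_n)$, and extend $\Delta$ to a morphism of graded operads.

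The identity $d_m^2=0$ says that $\partial\Delta(\mu_n)-\Delta(\partial\mu_n)$ acts as zero on every $A\otimes B$. Take for $A$ and $B$ the free algebra $\bigoplus_j\mathcal A(j)$, and evaluate with every input equal to $\mathrm{id}\otimes\mathrm{id}$. This gives $\partial\Delta(\mu_n)=\Delta(\partial\mu_n)$, so $\Delta$ is a diagonal.

*Associative factors.* We use the following observation.

> **Rigidity.** An endomorphism of the dg operad $\mathcal A$ that fixes $\mu_2$ is the identity.

Indeed, by degree it sends $\mu_n$ to $\lambda_n\mu_n$ for some $\lambda_n\in k$. For $n\ge3$ it fixes $\partial\mu_n$ by induction, so $\lambda_n=1$.

Apply this to $(\varepsilon\otimes1)\Delta$, where $\varepsilon:\mathcal A\to As$ is the projection to the associative operad and $As\otimes\mathcal A=\mathcal A$. This gives the last formula of Theorem 1. ∎

**Example.** Write operations as parentheses, so that $((123)4)=\mu_2\circ_1\mu_3$. Then (R) gives
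$$\Delta(\mu_3)=((12)3)\otimes(123)+(123)\otimes(1(23)),$$
$$\begin{aligned}
\Delta(\mu_4)={}&(((12)3)4)\otimes(1234)+(1234)\otimes(1(2(34)))-((12)34)\otimes(12(34))\\
&+((123)4)\otimes(1(23)4)+((123)4)\otimes(1(234))+(1(23)4)\otimes(1(234)).
\end{aligned}$$
These are Loday's formulas, up to the orientation of the generators.

## 4. Supplement: comparison with the polytopal constructions

Identify a planar tree with its set of *brackets*, the intervals of leaves lying above its vertices. Then $\partial T$ is a signed sum of the trees obtained by adding one bracket to $T$. Let $\max F$ and $\min F$ be obtained by replacing each vertex of $F$ by a right comb and a left comb, respectively. Write $R=\max\mu_n$.

Let $S(n)$ be the simplicial set of sequences
$$(\max F_0,\dots,\max F_j),\qquad F_0\supseteq\dots\supseteq F_j\ \text{ trees with $n$ leaves.}$$
Termwise grafting makes $S$ a simplicial operad. Its normalized chains, composed by the shuffle map, form a dg operad $AA_\infty$.

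This is Loday's operad, because $S(n)$ satisfies the inductive description of his triangulation. The simplices all of whose vertices contain a given tree $F$ form the product triangulation of the face $F$, as one sees by replacing $F_i$ with $F_i\cup F$. And $S(n)$ is the cone, with last vertex $R$, on the facets not containing $R$.

The Alexander–Whitney diagonal
$$\mathrm{AW}(t_0,\dots,t_j)=\sum_i(t_0,\dots,t_i)\otimes(t_i,\dots,t_j)$$
is coassociative. It is a morphism of operads, by the classical fact that the shuffle map is a morphism of coalgebras [EM].

**Theorem 2.**

1. *$\Delta$ is the diagonal of [MS, MTTV], given by the magical formula*
$$\mu_n\mapsto\sum_{\max F\le\min G,\ \ |F|+|G|=n-2}\pm\,F\otimes G.$$
*Here $\le$ is the Tamari order, generated by the rotations $(xy)z\to x(yz)$.*
2. *There are explicit morphisms of dg operads $q:\mathcal A\to AA_\infty$ and $p:AA_\infty\to\mathcal A$ such that $pq=\mathrm{id}$, $qp$ is chain homotopic to the identity in each arity, and $\Delta=(p\otimes p)\circ\mathrm{AW}\circ q$.*

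The map $q$ is Loday's subdivision map. Loday describes his retraction by a geometric deformation, whereas $p$ is defined algebraically. I do not claim that the two retractions agree on every simplex.

The proof uses a matching, as in discrete Morse theory, and the familiar principle that a chain map is determined by requiring its values to lie in a complement of the boundaries (see [BM]).

### Normal forms

Fix a tree $F$, and let $\mathcal A_F$ be the subcomplex spanned by the trees $T\supseteq F$. Label each vertex of $T$ by the last leaf of its first input. These labels are distinct. Call a vertex

* *wide* if it has at least three inputs;
* *loose* if it has two inputs, is the first input of its parent, and its bracket is not in $F$.

Let $N_F\subseteq\mathcal A_F$ be spanned by the trees in which every loose vertex has a larger label than some wide vertex. Its degree zero part is spanned by $\max F$. Write $N_F^+$ for its part of positive degree.

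**Lemma 3.** *The map $\partial:N_F^+\to\mathcal A_F/N_F$ is bijective. Consequently, every cycle $z\in\mathcal A_F$ with $\varepsilon(z)=0$ is the boundary of a unique element of $N_F^+$.*

*Proof.* For a tree $T\in N_F^+$, let $v$ be its wide vertex of least label, and let $\ell$ be that label. Obtain $T'$ by bracketing the first two inputs of $v$. The new vertex is loose, with label $\ell$. The map $T\mapsto T'$ is a bijection onto the trees of $\mathcal A_F$ outside $N_F$. Its inverse deletes the bracket of the loose vertex of least label.

Consider any other tree in $\partial T$. If its new bracket groups inputs of $v$ and omits the first, then that bracket starts further right than the new bracket of $T'$. Otherwise the tree still has a wide vertex of label $\ell$ and no loose vertex of smaller label, so it lies in $N_F$. Thus, modulo $N_F$, the chain $\partial T$ is $\pm T'$ plus trees with a larger sum of left endpoints of brackets. This triangularity proves bijectivity.

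It follows that $\mathcal A_F=k\max F\oplus N_F^+\oplus\partial N_F^+$, with $\partial$ injective on $N_F^+$. This gives the second assertion. ∎

**Lemma 4.** *$\Delta$ is the only diagonal that sends each $\mu_n$ into $\mathcal A(n)\otimes N_{\mu_n}$.*

*Proof.* We claim that in each term of $M$ on $X_n$, for $n\ge2$, the brackets of the $B$-tree start at distinct positions less than $n$. On $X_1$, a term of $\alpha$ has no such bracket, and a term of $\beta$ has one, starting at position $1$.

A term of (R) on $X_n$, for $n\ge2$, grafts a term of $\beta$ on $X_{n-i}$ into the $i$th input of a term of $\alpha$ on $X_i$. By induction, the outer brackets start at distinct positions in $[1,i-1]$, and the inner ones at distinct positions in $[i,n-1]$. This proves the claim. So the right-hand trees of $\Delta(\mu_n)$ have no loose vertex, and they lie in $N_{\mu_n}$.

Now suppose two diagonals with the stated property agree in arities below $n\ge3$. Their difference on $\mu_n$ is a cycle $z\in\mathcal A(n)\otimes N_{\mu_n}$. Reduce the equation $\partial z=0$ modulo $\mathcal A(n)\otimes N_{\mu_n}$. Lemma 3 then gives $z\in\mathcal A(n)\otimes R$. By degree $z=\lambda\,\mu_n\otimes R$, and $\partial z=0$ forces $\lambda=0$. ∎

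### Proof of Theorem 2

(1) By [MS, MTTV], the magical formula, with suitable signs, defines a diagonal. We check that it has the property in Lemma 4.

For a binary tree $t$, let $r(t)$ count the vertices that are second inputs. A rotation does not decrease $r$. If $F\otimes G$ occurs in the formula, and $j$ vertices of $G$ are first inputs, then
$$|F|\le r(\max F)\le r(\min G)=n-2-|G|-j=|F|-j.$$
So $j=0$ and $G\in N_{\mu_n}$, as required.

(2) The cone operator $h(t_0,\dots,t_j)=(-1)^{j+1}(t_0,\dots,t_j,R)$ satisfies $\partial h+h\partial=1-R\varepsilon$, where $\varepsilon$ is the augmentation. So
$$q(\mu_2)=\mu_2,\qquad q(\mu_n)=h\,q(\partial\mu_n)\quad(n\ge3)$$
defines inductively a morphism of dg operads.

For a nondegenerate simplex $\tau=(t_0,\dots,t_j)$, put $F(\tau)=t_0\cap\dots\cap t_j$. Set $p(t)=t$ on vertices. For $j>0$, the chain $p(\partial\tau)$ is by induction a cycle of $\mathcal A_{F(\tau)}$ killed by $\varepsilon$. Let $p(\tau)$ be the unique element of $N^+_{F(\tau)}$ with this boundary. Then $p$ is a chain map.

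Grafting preserves the order of the labels within each tree and creates no loose vertex, so $N_F\circ_iN_G\subseteq N_{F\circ_iG}$. Every simplex $\rho$ in the shuffle product $\tau\circ_i\tau'$ has $F(\rho)=F(\tau)\circ_iF(\tau')$. Hence $p(\tau\circ_i\tau')$ and $p(\tau)\circ_ip(\tau')$ both lie in $N_{F(\tau)\circ_iF(\tau')}$. They agree in degree zero. In positive degree they have the same boundary by induction, so they agree by Lemma 3. Thus $p$ is a morphism of operads.

Rigidity gives $pq=\mathrm{id}$. The map $h(1-qp)$ is a chain homotopy between $qp$ and the identity, and it vanishes on the image of $q$.

Finally, every simplex of $q(\mu_n)$ ends in $R$. So every right-hand factor $\tau$ of $\mathrm{AW}\,q(\mu_n)$ has $F(\tau)\subseteq R$. A bracket of $R$ ends at the last leaf, so it is never a first input. Therefore $N_{F(\tau)}\subseteq N_{\mu_n}$, and Lemma 4 gives $(p\otimes p)\circ\mathrm{AW}\circ q=\Delta$. ∎

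## References

* [A] L. Amorim, *Tensor product of filtered $A_\infty$-algebras*, J. Pure Appl. Algebra 220 (2016); arXiv:1404.7184.
* [BM] G. Brumfiel, J. Morgan, *Explicit acyclic models and (co)chain operations*, arXiv:2310.03729.
* [EM] S. Eilenberg, J. C. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966), 199–236.
* [KS] M. Kontsevich, Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry*, arXiv:math/0606241.
* [L] J.-L. Loday, *The diagonal of the Stasheff polytope*, arXiv:0710.0572.
* [LOT] R. Lipshitz, P. Ozsváth, D. Thurston, *Diagonals and A-infinity tensor products*, arXiv:2009.05222.
* [MS] M. Markl, S. Shnider, *Associahedra, cellular $W$-construction and products of $A_\infty$-algebras*, Trans. Amer. Math. Soc. 358 (2006), 2353–2372.
* [MSS] M. Markl, S. Shnider, J. Stasheff, *Operads in Algebra, Topology and Physics*, Amer. Math. Soc., 2002.
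* [MTTV] N. Masuda, H. Thomas, A. Tonks, B. Vallette, *The diagonal of the associahedra*, J. Éc. polytech. Math. 8 (2021); arXiv:1902.08059.
* [SU1] S. Saneblidze, R. Umble, *Diagonals on the permutahedra, multiplihedra and associahedra*, Homology Homotopy Appl. 6 (2004), 363–411.
* [SU2] S. Saneblidze, R. Umble, *Comparing diagonals on the associahedra*, arXiv:2207.08543.
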